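\documentclass[12pt,leqno]{amsart}
\usepackage[text={6.5truein,9truein}]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\numberwithin{equation}{para}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\tX{\widetilde X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}

\title[Ford domains and volume]{Ford domains, Euler characteristic and
volume of one-cusped hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Culler and Shalen showed that a one-cusped orientable hyperbolic
$3$-manifold with no genus-$2$ surface subgroup and with sufficiently
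large mod $p$ homology has volume greater than $5.06$. We give a short
proof, which raises the bound to $2\pi$ and weakens the homological
hypothesis for odd $p$. The volume estimate comes from applying the
Gauss--Bonnet formula to the horizontal sections of a Ford domain.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is a short proof of the following result.

\begin{theorem}\label{main}
Let $M$ be a complete, finite-volume, orientable hyperbolic
$3$-manifold with a single cusp, and assume that $\pi_1(M)$ contains no
genus-$2$ surface group. Assume also that, for some prime $p$,
\begin{itemize}
\item[$(*)$] $\dim H_1(M;\ZZ_p)\ge4$; and if $p=2$ and this dimension
is exactly $4$, then the cup products of classes in $H^1(M;\ZZ_2)$ span
a subspace of $H^2(M;\ZZ_2)$ of dimension at most $1$.
\end{itemize}
Then
$$\vol M\ge2\pi.$$
\end{theorem}

Since $2\pi>5.06$, this contains the main theorem of Culler and Shalen
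\cite[Theorem 1.1]{CS}. They obtain $\vol M>5.06$ under the same
hypotheses, except that they require $\dim H_1(M;\ZZ_p)\ge5$ when $p$
is odd.

Theorem \ref{main} follows from the next three results, which are
independent of one another. The first two are topological, and the
third contains all the geometry. We write $\chi(G)$ for the Euler
characteristic of a group $G$ (see \ref{cores}).

\begin{proposition}\label{three}
Let $M$ be a complete, finite-volume, orientable hyperbolic
$3$-manifold with a single cusp, satisfying $(*)$. Then any three
abelian subgroups of $\pi_1(M)$ generate a subgroup of infinite index.
\end{proposition}

\begin{proposition}\label{two}
Let $G$ be a finitely generated Kleinian group of infinite covolume
which contains no genus-$2$ surface group. If $\chi(G)\ge-1$, then $G$
is generated by two abelian subgroups.
\end{proposition}

\begin{theorem}\label{estimate}
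Let $M$ be a complete, finite-volume, orientable hyperbolic
$3$-manifold, and let $P\le\pi_1(M)$ be the group of a cusp. There is a
chain of subgroups
$$P=G_0\le G_1\le\cdots\le G_n=\pi_1(M),$$
in which each $G_{j+1}$ is generated by $G_j$ and one more element,
such that
$$\vol M\ge-\pi\,\chi(G_j)\qquad\text{for every }j.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\vol M<2\pi$. Then the groups of Theorem \ref{estimate}
all satisfy $\chi(G_j)\ge-1$. The cusp group $G_0$ has infinite index.
If $j<n$ and $G_j$ has infinite index, then Proposition \ref{two} shows
that $G_j$ is generated by two abelian subgroups. Hence $G_{j+1}$ is
generated by three, and has infinite index by Proposition \ref{three}.
By induction $G_n=\pi_1(M)$ has infinite index in itself, which is
absurd.
\end{proof}

The only earlier proof known to us is that of \cite{CS}, and the
extension in \cite{CDS} takes it as an input. That proof constructs
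infinitely many Dehn fillings with $3$-free fundamental group, using a
finiteness theorem for immersed boundary slopes \cite{HWZ}. In each
filling it applies the $\log(2k-1)$ Theorem \cite{ACCS} and the
Tameness Theorem \cite{Agol,CG} to find a point far from the core
geodesic. It then passes to a geometric limit, and concludes with
B\"or\"oczky's packing bounds \cite{Bor} and a numerical analysis of
several cases. None of these steps is needed here. Apart from standard
facts about cusps and Ford domains, we use Scott's core theorem, the
loop theorem, Grushko's theorem, Poincar\'e duality and the
Gauss--Bonnet formula.

Here is the idea of Theorem \ref{estimate}. Expand a cusp neighborhood
past the point where it first touches itself, and let $G$ be the
subgroup that it carries. Now pass to $\HH^3/G$ and go on expanding.
The boundary is a piecewise flat surface, with negative curvature along
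its edges and positive curvature at its vertices, and some union of its
components has Euler characteristic at most $2\chi(G)$. So the edges
must carry a definite amount of curvature. That curvature measures the
rate at which the Euclidean cross-section of the Ford domain shrinks.
The cross-section must therefore have been large at the start.

Several ingredients come from earlier work. Expanding a cusp beyond its
maximal size, with the horoballs listed by their distance from a fixed
one, is a method of Cao and Meyerhoff \cite{CM} and of Gabai, Meyerhoff
and Milley \cite{GMM}, who estimate the overlaps individually. We have
not found the Gauss--Bonnet estimate which replaces those calculations,
Proposition \ref{area}, in the literature. Adjoining short generators
one at a time has a counterpart in \cite[Proposition 5.2]{CS}.
Proposition \ref{two} is a standard compact core argument, of the kind
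used in \cite{JS,SW,ACCS}. Proposition \ref{three} is a variant of the
theorem of Shalen and Wagreich \cite{SW} on subgroups of infinite
index, and we prove it by their method of towers of covers. Its
reduction to a closed manifold, and the use of cup products when $p=2$,
are taken from \cite[Sections 3 and 4]{CS}.

Section \ref{conventions} fixes notation. Propositions \ref{three} and
\ref{two} are proved in Sections \ref{covers} and \ref{small}
respectively. Section \ref{gauss} contains the area estimate, from
which Theorem \ref{estimate} is deduced in Section \ref{final}. Section
\ref{fillings} is not needed for Theorem \ref{main}. It shows that
Theorem \ref{estimate} also gives the other volume bounds of \cite{CS},
again with the constant $2\pi$.

\section{General conventions}\label{conventions}

\begin{para}\label{cores}
A \emph{Kleinian group} is a discrete, torsion-free subgroup of
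$\mathrm{PSL}_2(\CC)$. Let $G$ be a non-trivial, finitely generated
Kleinian group. By Scott's theorem \cite{Scott}, $\HH^3/G$ has a
\emph{compact core}: a compact, irreducible $3$-dimensional submanifold
$K$, with no spheres in its boundary, whose inclusion is a homotopy
equivalence. We set
$$\chi(G)=\chi(\HH^3/G)=\chi(K).$$
Every compact $3$-manifold $K$ satisfies $\chi(\partial K)=2\chi(K)$.
In particular $\chi(G)\le0$.
\end{para}

\begin{para}\label{cusps}
We use two standard facts about a complete orientable hyperbolic
$3$-manifold. Every non-cyclic abelian subgroup of its fundamental
group is conjugate into the group of a rank-$2$ cusp. Every embedded
$\pi_1$-injective torus is isotopic to a cross-section of such a cusp,
and hence bounds a region of finite volume homeomorphic to
$S^1\times S^1\times[0,\infty)$.
\end{para}

\begin{para}\label{ford}
We recall the Ford domain; see for example \cite[Chapter 14]{Purcell}.
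Write points of $\HH^3=\CC\times(0,\infty)$ as $x=(z,y)$, and regard
the height $y$ as a function on $\HH^3$. Let $G$ be a Kleinian group in
which the stabilizer of $\infty$ is a group $P\cong\ZZ^2$ of
translations, and let $T$ be the Euclidean torus $\CC/P$. If
$g\in G-P$ has bottom row $(c,d)$, set $r_g=1/|c|$ and $z_g=-d/c$. Then
\begin{equation}\label{height}
y(gx)=\frac{r_g^2}{|z-z_g|^2+y^2}\;y.
\end{equation}
Thus $g$ preserves height exactly on its \emph{isometric hemisphere},
which has center $z_g$ and radius $r_g$. The hemisphere depends only on
the coset $Pg$, and distinct cosets give distinct centers. The radius
depends only on $PgP$. For each $\epsilon>0$ only finitely many double
cosets have $r_g\ge\epsilon$, because $T$ is compact and a sufficiently
small horoball at $\infty$ has disjoint translates, with diameters
proportional to $r_g^2$.

Define
$$h(x)=\max_{g\in G}y(gx),\qquad
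\phi_G(z)=\max\Big\{0,\ \sup_{g\in G-P}\big(r_g^2-|z-z_g|^2\big)\Big\}.$$
These descend to continuous functions on $\HH^3/G$ and on $T$
respectively. The \emph{Ford domain} of $G$ is the $P$-invariant convex
polyhedron
$$D=\{x: h(x)=y(x)\}=\{(z,y):y^2\ge\phi_G(z)\}.$$
Its translates form a locally finite tessellation of $\HH^3$, and the
quotient of its interior $\{y^2>\phi_G(z)\}$ by $P$ embeds in
$\HH^3/G$.
\end{para}

\section{Cyclic covers and subgroups of infinite index}\label{covers}

This section proves Proposition \ref{three}. We fix a prime $p$, and
take all homology and cohomology with coefficients in $\ZZ_p$. For a
connected $3$-manifold $X$ we set $b(X)=\dim H^1(X)$, and we let
$\tau(X)$ be the dimension of the subspace of $H^2(X)$ spanned by cup
products of classes in $H^1(X)$.

\begin{lemma}\label{cyclic}
Let $X$ be a closed, connected, orientable $3$-manifold. Let $\xi$ be a
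non-zero element of $H^1(X)=\Hom(\pi_1(X),\ZZ_p)$, let $\tX$ be the
cover defined by $\ker\xi$, and set
$d=\dim\{a\in H^1(X):\xi\cup a=0\}$. Then:
\begin{enumerate}[(1)]
\item $b(\tX)\ge b(X)-1$, and if equality holds then $\tau(\tX)=0$;
\item $b(\tX)\ge b(X)+d-2$, and if $p=2$ then $b(\tX)\ge b(X)+d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $H^1(X)\to H^1(\tX)$ is spanned by $\xi$, which gives the
inequality in (1). If equality holds, every class in $H^1(\tX)$ is
pulled back from $X$. As the cover has degree $p$, every product of
three such classes vanishes. By Poincar\'e duality, so does every
product of two.

For (2), set $Q=\pi_1(X)$ and $L=\ker\xi$. Let $V$ be the vector space
of pairs $(a,f)$, where $a\in\Hom(Q,\ZZ_p)$ and $f:Q\to\ZZ_p$ is a
function satisfying
$$f(gg')=f(g)+f(g')+\xi(g)a(g')\qquad\text{for all }g,g'\in Q.$$
Since $H^2(Q)\to H^2(X)$ is injective, a class $a$ occurs in such a
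pair if and only if $\xi\cup a=0$ in $H^2(X)$. The function $f$ is then
unique up to adding a homomorphism. Hence $\dim V=b(X)+d$.

Restricting $f$ to $L$ defines a linear map
$V\to\Hom(L,\ZZ_p)=H^1(\tX)$. Suppose that $(a,f)$ lies in its kernel,
and fix $g_0$ with $\xi(g_0)=1$. We have $f(lg)=f(g)$ for $l\in L$, so
$f$ factors through $Q/L$. So does $a$, since
$a(g)=f(g_0g)-f(g_0)-f(g)$. The pair is therefore determined by
$f(g_0)$ and $a(g_0)$, and the kernel has dimension at most $2$. If
$p=2$ then $a(g_0)=f(g_0^2)=0$, and the kernel has dimension at most
$1$.
\end{proof}

\begin{lemma}\label{tower}
Let $X$ be a closed, connected, orientable $3$-manifold with
$b(X)\ge4$. If $p=2$ and $b(X)=4$, assume that $\tau(X)\le2$. Then
every $3$-generator subgroup $E$ of $\pi_1(X)$ has infinite index.
\end{lemma}

\begin{proof}
Since $b(X)\ge4$, some non-zero $\xi\in H^1(X)$ vanishes on $E$. We
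show that the corresponding cover $\tX$ again satisfies the hypotheses.
Iteration then puts $E$ in subgroups of index $p^m$ for all $m$. We use
the notation of Lemma \ref{cyclic}.

If $b(X)\ge5$, then by (1) either $b(\tX)\ge5$, or $b(\tX)=4$ and
$\tau(\tX)=0$.

If $b(X)=4$ and $p=2$, then $d\ge4-\tau(X)\ge2$, and (2) gives
$b(\tX)\ge5$.

If $b(X)=4$ and $p$ is odd, then
$(a,a')\mapsto\langle\xi\cup a\cup a',[X]\rangle$ is an alternating
form on a space of dimension $4$. Its radical has even dimension and
contains $\xi$. By Poincar\'e duality this dimension is $d$. Hence
$d\ge2$, and (2) gives $b(\tX)\ge4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Write $M$ as the interior of a compact manifold $N$ bounded by a torus.
By duality the kernel of $H_1(\partial N)\to H_1(N)$ is a line, and
every line in $H_1(\partial N)$ is spanned by the class of a simple
closed curve. Let $X$ be the Dehn filling of $N$ along such a curve.
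Then $H^1(X)\to H^1(N)$ is an isomorphism. The kernel of
$H^2(X)\to H^2(N)$ has dimension at most $\dim H^2(X,N)=1$. Thus
$b(X)=b(M)$ and $\tau(X)\le\tau(M)+1$, and by $(*)$ Lemma \ref{tower}
applies to $X$.

The cusp group has cyclic image under the surjection
$\pi_1(M)\to\pi_1(X)$. By \ref{cusps}, so does every abelian subgroup.
A subgroup generated by three abelian subgroups therefore has a
$3$-generator image. This image has infinite index in $\pi_1(X)$, so
the subgroup has infinite index in $\pi_1(M)$.
\end{proof}

\section{Groups of Euler characteristic at least $-1$}\label{small}

\begin{proof}[Proof of Proposition \ref{two}]
By Grushko's theorem we may write $G=A_1*\cdots*A_m$, where the $A_i$
are non-trivial, finitely generated and freely indecomposable. Then
$$-1\le\chi(G)=\chi(A_1)+\cdots+\chi(A_m)-(m-1).$$
Each $\chi(A_i)$ is non-positive, so $m\le2$ and each $\chi(A_i)\ge-1$.
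It remains to show that the $A_i$ are abelian.

Suppose that $A_i$ is not, and let $K$ be a compact core of
$\HH^3/A_i$. A compressing disk for $\partial K$ would split the
non-cyclic group $A_i$ as a non-trivial free product. By the loop
theorem, the components of $\partial K$ are therefore
$\pi_1$-injective. None is a sphere, and $\chi(\partial K)\ge-2$, so
each has genus $1$ or $2$. Genus $2$ is excluded by hypothesis. By
\ref{cusps}, each component of $\partial K$ then bounds a region of
finite volume with abelian fundamental group. As $A_i$ is non-abelian,
none of these regions contains $K$, and $\HH^3/A_i$ is their union with
$K$. Thus $A_i$ has finite covolume. This is impossible, since $G$ has
infinite covolume.
\end{proof}

\section{Area and Euler characteristic}\label{gauss}

The main result of this section is Proposition \ref{area}. Its
topological input is the following lemma.

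\begin{lemma}\label{boundary}
Let $W$ be a connected, non-compact $3$-manifold without boundary whose
rational homology is finite-dimensional. Let $N\subset W$ be a compact,
connected $3$-dimensional submanifold such that $\pi_1(N)\to\pi_1(W)$
is onto. Then some union $\Sigma$ of components of $\partial N$
satisfies $\chi(\Sigma)\le2\chi(W)$.
\end{lemma}

\begin{proof}
Let $N^+$ be the union of $N$ with those components of $W-N$ that have
compact closure, and set $\Sigma=\partial N^+$. We use rational
coefficients. The closure of $W-N^+$ has no compact component, so
$H_3(W,N^+)=0$ by excision. Hence $H_2(N^+)\to H_2(W)$ is injective.
The map $H_1(N^+)\to H_1(W)$ is surjective by hypothesis, and both
spaces are connected with $H_3=0$. It follows that
$\chi(\Sigma)=2\chi(N^+)\le2\chi(W)$.
\end{proof}

\begin{proposition}\label{area}
Let $G$, $P$ and $T$ be as in \ref{ford}, and let $\rho>0$. Suppose
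that $G$ is generated by $P$ and finitely many elements $g\in G-P$ with
$r_g\ge\rho$. Then
$$\area\{z\in T:\phi_G(z)<\rho^2\}\ \ge\ -2\pi\,\chi(G)\,\rho^2 .$$
\end{proposition}

\begin{proof}
For $t>0$ set $C_t=\{z\in T:\phi_G(z)\le t^2\}$, so that
$C_t\times\{t\}$ is the section of $D/P$ at height $t$. The set $C_t$
is obtained from $T$ by removing the images of the open disks
$|z-z_g|^2<r_g^2-t^2$. Its boundary consists of finitely many circular
arcs, possibly including whole circles. Let $\Theta(t)$ be the sum of
the angles which these arcs subtend at their centers.

The set $\{\phi_G>0\}$ is divided into regions, overlapping in measure
zero, on each of which $\phi_G(z)=r_g^2-|z-z_g|^2$ for a single $g$. On
such a region take polar coordinates $(s,\theta)$ about $z_g$, and put
$t^2=\phi_G=r_g^2-s^2$. The area element $s\,ds\,d\theta$ becomes
$t\,dt\,d\theta$. Summing over the regions, we obtain
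$$\area\{z\in T:0<\phi_G(z)<\rho^2\}=\int_0^\rho\Theta(t)\,t\,dt .$$
It is therefore enough to prove that
\begin{equation}\label{theta}
\Theta(t)\ge-4\pi\,\chi(G)
\end{equation}
for all but countably many $t\in(0,\rho)$.

\medskip
\emph{The level surface.}
A non-empty intersection of isometric hemispheres is a hemisphere, a
vertical semicircle or a point, and there are only countably many such
intersections. Fix $t\in(0,\rho)$ which is not the maximum height of
any of them. Then the horosphere $y=t$ misses the vertices of $D$ and
is transverse to its edges and faces. Set $W=\HH^3/G$. Since $h$ is
$G$-invariant and agrees with $y$ on $D$, the set
$S=h^{-1}(t)\subset W$ is a closed, piecewise smooth surface, possibly
empty, which bounds $\{h\ge t\}$. It is formed from $C_t\times\{t\}$ by
gluing boundary arcs in pairs. We call the components of
$C_t\times\{t\}$ its \emph{faces}, and the images of the arcs its
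\emph{edges}. Its \emph{vertices} are the points where it crosses edges
of the tessellation.

We claim that the sum $\alpha_v$ of the face angles at a vertex $v$ is
at most $2\pi$. Lift $v$ to $\HH^3$. Near $v$, the set $\{h\le t\}$ is
the complement of finitely many open horoballs $\{y\circ g>t\}$ whose
boundaries pass through $v$. Its tangent cone at $v$ is therefore an
intersection of half-spaces. This cone has non-empty interior, because
the functions $y\circ g$ in question coincide along the edge of the
tessellation through $v$, and have non-zero derivative along it. The
face angles of $S$ at $v$ are those of the cone. The face angles of a
convex polyhedral cone add up to at most $2\pi$, and the claim follows.

\medskip
\emph{Gauss--Bonnet.}
Each face $F$ is flat and lies outside the circles that bound it. So if
its arcs subtend a total angle $\Theta_F$, then
$$2\pi\chi(F)=-\Theta_F+\sum(\pi-\alpha),$$
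where $\alpha$ ranges over the interior angles at the corners of $F$.
Let $\Sigma$ be any union of components of $S$. Suppose that it has
$n_0$ vertices, and $n_1$ edges other than whole circles. Then its faces
have $2n_1$ corners in all, and $\chi(\Sigma)=n_0-n_1+\sum\chi(F)$.
Summing over the faces of $\Sigma$ gives
\begin{equation}\label{gb}
2\pi\chi(\Sigma)=-\sum_{F\subset\Sigma}\Theta_F
+\sum_{v\in\Sigma}(2\pi-\alpha_v)\ \ge\ -\Theta(t).
\end{equation}

\medskip
\emph{The choice of $\Sigma$.}
The preimage in $\HH^3$ of $\{h\ge t\}\subset W$ is the union of the
translates of the horoball $B=\{y\ge t\}$. The group $P$ preserves $B$.
For each of the remaining generators $g$ we have
$gB\cap B\ne\emptyset$, since by (\ref{height}) the image of $(z_g,t)$
has height $r_g^2/t>t$. The union of the translates is therefore
connected. Thus $\{h\ge t\}$ is connected, and its fundamental group
maps onto $G$.

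For large $u$ the set $\{h\ge u\}$ is a cusp neighborhood
$T\times[u,\infty)$. Hence $N=h^{-1}([t,u])$ is a deformation retract
of $\{h\ge t\}$. It is a compact manifold, bounded by $S$ and a torus.
Lemma \ref{boundary} gives a union $\Sigma$ of components of
$\partial N$ with $\chi(\Sigma)\le2\chi(G)$. Discarding the torus does
not change $\chi(\Sigma)$, so we may take $\Sigma\subset S$. Now
(\ref{gb}) gives (\ref{theta}).
\end{proof}

\begin{remark}
Suppose that $G=\langle P,g\rangle$, where the isometric hemispheres of
$g$ and $g^{-1}$ and all their $P$-translates are disjoint. Then
$G\cong\ZZ^2*\ZZ$ and $\chi(G)=-1$. For $t<r_g$ the section $C_t$ is a
torus with two round holes, $S$ has genus $2$, and $\Theta(t)=4\pi$. So
equality holds in (\ref{theta}).
\end{remark}

\section{The main estimate}\label{final}

\begin{proof}[Proof of Theorem \ref{estimate}]
Write $M=\HH^3/\Gamma$, with $P$ the stabilizer of $\infty$. List
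representatives $g_1,g_2,\ldots$ of the double cosets $PgP$ in
$\Gamma-P$ so that $r_{g_1}\ge r_{g_2}\ge\cdots$. This is possible by
\ref{ford}. Set
$$G_j=\langle P,g_1,\ldots,g_j\rangle.$$
Since $\Gamma$ is finitely generated, $G_n=\Gamma$ for some $n$.

The inequality is trivial for $j=0$, as $\chi(P)=0$. For $j\ge1$, set
$\rho=r_{g_j}$ and $C=\{z\in T:\phi_{G_j}(z)<\rho^2\}$. Every
$g\in\Gamma-G_j$ has $r_g\le\rho$, so $\phi_\Gamma\le\rho^2$ on $C$.
Hence $C\times(\rho,\infty)$ lies in the quotient by $P$ of the
interior of the Ford domain of $\Gamma$, and it embeds in $M$. Applying
Proposition \ref{area} to $G_j$, we conclude that
\[
\vol M\ \ge\ \area(C)\int_\rho^\infty\frac{dy}{y^3}
=\frac{\area(C)}{2\rho^2}\ \ge\ -\pi\,\chi(G_j).\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Manifolds with $k$-free Dehn fillings}\label{fillings}

A group is \emph{$k$-free} if all its subgroups of rank at most $k$ are
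free. By \cite[Theorem 1.3]{CS}, a one-cusped manifold with infinitely
many $3$-free Dehn fillings has volume greater than $5.06$. We did not
need that result, but it too follows from Theorem \ref{estimate}.

\begin{para}\label{quoted}
We quote three facts, in which $\beta_1$ denotes the first
$\ell^2$-Betti number. Recall that $\beta_1=k-1$ for a free group of
rank $k\ge1$.
\begin{enumerate}[(i)]
\item (Thurston; see \cite{PP}.) Let $(M_i)$ be a sequence of distinct
Dehn fillings of a one-cusped hyperbolic $3$-manifold $M$. For large
$i$ the $M_i$ are hyperbolic, and the resulting representations of
$\pi_1(M)$ may be chosen to converge to the holonomy of $M$. In
particular, each non-trivial element of $\pi_1(M)$ survives in
$\pi_1(M_i)$ for all large $i$.
\item (Pichot \cite{Pichot}.) If finitely generated marked groups $F_i$
converge to a marked group $G$, then
$\limsup\beta_1(F_i)\le\beta_1(G)$.
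\item (Lott and L\"uck \cite{LL}.) If $K$ is a compact, orientable,
irreducible $3$-manifold with non-empty boundary and infinite
fundamental group, then $\beta_1(\pi_1(K))=-\chi(K)$.
\end{enumerate}
\end{para}

\begin{theorem}\label{kfree}
Let $M$ be a complete, finite-volume, orientable hyperbolic
$3$-manifold with a single cusp, and let $k\ge2$. If infinitely many
Dehn fillings $M_i$ of $M$ have $k$-free fundamental group, then
$\vol M\ge(k-1)\pi$.
\end{theorem}

\begin{proof}
By (i) we may assume that the $M_i$ are hyperbolic. Then $\pi_1(M_i)$
is not free, so its rank exceeds $k$. Consider the images in
$\pi_1(M_i)$ of the groups $G_0,\ldots,G_n$ of Theorem \ref{estimate}.
The first is cyclic, the last is $\pi_1(M_i)$, and the rank rises by at
most $1$ at each step. So some $G_j$ has an image $F_i$ of rank exactly
$k$, and $F_i$ is free. After passing to a subsequence we may assume
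that $j$ does not depend on $i$. Mark the $F_i$ by the images of a
finite generating set of $G_j$. By (i) they converge to $G_j$. Hence
$-\chi(G_j)=\beta_1(G_j)\ge k-1$ by (ii) and (iii), and Theorem
\ref{estimate} gives the conclusion.
\end{proof}

The case $k=3$ is \cite[Theorem 1.3]{CS} with the bound
$\vol M\ge2\pi$. The remaining volume bound of that paper,
\cite[Proposition 10.1]{CS}, assumes that $\dim H_1(M;\ZZ_2)\ge7$ and
that $M$ contains no closed incompressible surface of genus $2$. Its
proof uses volume only through \cite[Theorem 1.3]{CS}, so it now gives
$\vol M\ge2\pi$ as well.

\end{document}
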